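\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\sG}{\mathscr G}
\newcommand{\sF}{\mathscr F}
\newcommand{\La}{\Lambda}
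\newcommand{\ep}{\epsilon}
\newcommand{\bb}{\langle}
\newcommand{\pp}{\rangle}

\begin{document}
\title{Affine Flag Varieties for Triality Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe every partial affine flag variety of a quasi-split ramified triality group as a functor of lattice chains in an $8$-dimensional twisted composition algebra. The cubic extension may be non-Galois or wildly ramified, and the base field may have equal or mixed characteristic. In the wild case the chains fail to be self-dual by a cyclic module whose length is the Swan conductor. Such a description was previously known for the special parahoric subgroup, in the Galois case and in equal characteristic different from $2$ and $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over $k(\!(t)\!)$, and let $\sG$ be a parahoric group scheme with generic fiber $G$. They define two functors on $k$-algebras,
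\[
LG(R)=G(R(\!(t)\!)),\qquad L^+\sG(R)=\sG(R[\![t]\!]).
\]
The quotient sheaf $LG/L^+\sG$ is the partial affine flag variety of Pappas and Rapoport \cite{PR1}. For special $\sG$ it is called the affine Grassmannian. Witt vectors give an analogue in mixed characteristic \cite{Zhu}.

For classical groups these spaces classify lattice chains in the standard representation; see \cite[\S4]{PR1} for tamely ramified unitary groups. Wild ramification calls for finer structures, such as the hermitian quadratic modules that Yang \cite{Ya} uses for special parahorics of $2$-adic unitary groups.

Zhao \cite{Z1} obtained a lattice description for the ramified triality group. He assumes that ${\rm char}(k)\ne2,3$, that the cubic extension is Galois, and that $\sG$ is special. His lattices are self-dual, closed under multiplication, and contain an element subject to two further conditions. The other parahorics were left open, as is explained in \cite[\S1]{Z2}. In this paper we treat all parahorics and remove the hypotheses on the characteristic and on the Galois group.

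Let $F_0$ be a complete discretely valued field with ring of integers $\cO_0$, uniformizer $t$ and residue field $k$. In mixed characteristic we take $k$ perfect. Let $F/F_0$ be any separable, totally ramified cubic extension. Choose a uniformizer $u$ of $\cO_F$, with minimal polynomial $f$, and normalize $\ord(u)=1$. The Swan conductor
\[
c=\ord f'(u)-2
\]
is zero if ${\rm char}(k)\neq3$, and positive if ${\rm char}(k)=3$.

Let $(V,q,\beta)$ be the split twisted composition algebra over $F$, recalled in \S2. Here $V$ has dimension $8$ over $F$, $q$ is a quadratic form with bilinear form $\bb\ ,\ \pp$, and $\beta\colon V\to V$ is an $F_0$-quadratic map with polarization $\beta(\ ,\ )$. In the Galois case $\beta(x)=x*x$, where $*$ is the product used in \cite{Z1}. The \emph{triality group} $G=\Aut(V,q,\beta)$ is quasi-split and simply connected, of type ${}^3D_4$ or ${}^6D_4$. We will identify a closed alcove in its building with
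\[
\Delta=\{y\in\mathbb R^3\mid y_1+y_2+y_3=0,\ \ 0\le y_1\le y_2,\ \ y_1+y_2\le1\}.
\]
Put $\Delta_n=\Delta\cap\frac1n\ZZ^3$, and let $\sG_y$ be the parahoric group scheme of $y$.

For a $k$-algebra $R$, put $A_R=R[\![t]\!]$ in equal characteristic. In mixed characteristic we only allow perfect $R$, and put $A_R=W(R)\otimes_{W(k)}\cO_0$. Thus $LG(R)=G(A_R[1/t])$ and $L^+\sG_y(R)=\sG_y(A_R)$. Quotients are \'etale sheaves; in equal characteristic they agree with the fpqc quotients \cite[Theorem 1.4]{PR1}. Put $\cO_R=\cO_F\otimes_{\cO_0}A_R$ and $V_R=V\otimes_{\cO_0}A_R$. A \emph{lattice} is a finitely generated projective $\cO_R$-submodule $L\subset V_R$ with $L[1/u]=V_R$. A \emph{chain of period $n$} is a decreasing sequence of lattices $(L_i)_{i\in\ZZ}$ such that $L_{i+n}=uL_i$ and each $L_i/L_{i+1}$ is projective over $R$. We define its dual by
\[
L_i^\vee=\{x\in V_R\mid \bb x,L_{1-i}\pp\subset u^{1-c}\cO_R\}.
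\]

\begin{thm}\label{main}
For every $n\ge1$ there is an $LG$-equivariant isomorphism
\[
\coprod_{y\in\Delta_n}LG/L^+\sG_y\ \simeq\ \sF_n,
\]
where $\sF_n(R)$ is the set of chains of period $n$ in $V_R$ such that, for all $i,j$:
\begin{itemize}
\item[(1)] $L_i\subset L_i^\vee$ and $q(L_i)\subset u^{\lceil 2i/n\rceil-c}\cO_R$.
\item[(2)] $L_0^\vee/L_0$ is an invertible $\cO_R/u^c$-module, and multiplication by $u^{\lceil i/n\rceil}$ induces a bijection $L_0^\vee/L_0\to L_i^\vee/L_i$.
\item[(3)] $\beta(L_i)\subset L_{2i}^\vee$ and $\beta(L_i,L_j)\subset L_{i+j}^\vee$.
\end{itemize}
\end{thm}

When $c=0$, condition (2) says that $L_i=L_i^\vee$. The summand containing a given chain can be read off from its intersection with a fixed flag (Theorem \ref{precise}). All seven conjugacy classes of parahorics already occur for $n\le4$:
\[
\begin{array}{c|c|l}
n&(y_1,y_2)&\text{facets}\\ \hline
1&(0,0),\ (0,1)&\text{the special vertex, a second vertex}\\
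2&(1/2,1/2),\ (0,1/2)&\text{the third vertex, an edge}\\
3&(1/3,1/3),\ (1/3,2/3)&\text{the other two edges}\\
4&(1/4,1/2)&\text{the alcove (Iwahori level)}
\end{array}
\]
A chain of period $1$ is determined by the lattice $L=L_0$. In \S4 we fix a standard lattice $\LL$ and an isotropic plane $\Pi\subset V$.

\begin{cor}\label{cor}
The affine Grassmannian $LG/L^+\sG_{(0,0,0)}$ is the open and closed subfunctor of $\sF_1$ on which, at every geometric point, the relative index of $L\cap\Pi$ and $\LL\cap\Pi$ is divisible by $3$.
\end{cor}

In the setting of \cite{Z1}, $\sF_1$ is the functor of self-dual lattices with $L*L\subset L$. So the last two conditions of \cite[Theorem 1.1]{Z1} can be replaced by one congruence.

The proof takes place in Springer's Albert algebra $J=F\oplus V$, in which $G$ is the stabilizer of $u$. We show that a chain satisfying (1)--(3) generates a graded self-dual order in $J$. In the wild case this requires gluing along $L^\vee/L$, and the gluing map turns out to be forced by the identity $q(\beta(x))=q(x)^\#$. A suitable rescaling of $u$ is a regular element of this order, even where the cubic ring it generates is not \'etale. This gives smoothness of the relevant isomorphism schemes. Finally we degenerate the order to one that is stable under a torus.

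The use of graded lattices in octonion and Albert algebras follows the work of Gan and Yu \cite{GY1,GY2} on buildings and parahoric group schemes of exceptional groups. Passing to a root of $t$ is familiar from the theory of parahoric bundles. For tame covers, the decomposition in Theorem \ref{main} parallels the classification of equivariant bundles by local types \cite{BS,DH,PR2}. We do not use that classification, which does not cover wild ramification.

\section{Twisted composition algebras}

We use \cite{GPR,Pe} as references for cubic norm structures. Let $W$ be a free module of rank $3$, with a chosen basis, over a commutative ring. The first Tits construction presents the split Albert algebra as the module $J(W)$ of triples $x=(X,Y,Z)$ of $3\times3$ matrices. We regard $X$ as an element of $\End(W)$, the columns $w_1,w_2,w_3$ of $Y$ as elements of $W$, and the rows $\xi_1,\xi_2,\xi_3$ of $Z$ as elements of $W^*$. The unit is $1=(I,0,0)$, and the norm, adjoint and trace form are
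\begin{align*}
N(x)&=\det X+\det Y+\det Z-\tr(XYZ),\\
x^\#&=(X^\#-YZ,\ Z^\#-XY,\ Y^\#-ZX),\\
T(x,x')&=\tr(XX'+YZ'+ZY').
\end{align*}
On matrices, $\#$ denotes the adjugate. Put $x\times x'=(x+x')^\#-x^\#-x'^\#$ and $T(x)=T(x,1)$. The trilinear form $T(x\times x',x'')$ is symmetric, and
\begin{gather}
x^{\#\#}=N(x)x,\qquad T(x\times x')=T(x)T(x')-T(x,x'),\label{id1}\\
N(x+x')=N(x)+T(x^\#,x')+T(x,x'^\#)+N(x').\label{id2}
\end{gather}
The full linearization of the first identity is
\begin{multline}\label{id3}
(x_1\times x_2)\times(x_3\times x_4)+(x_1\times x_3)\times(x_2\times x_4)+(x_1\times x_4)\times(x_2\times x_3)\\
=\sum_{l=1}^4T(x_i\times x_j,x_k)\,x_l,
\end{multline}
where $\{i,j,k,l\}=\{1,2,3,4\}$. The Jordan structure is $U_xx'=T(x,x')x-x^\#\times x'$. We need two known results, valid in all characteristics.

\begin{thm}\label{known}
\begin{itemize}
\item[(a)] {\rm(\cite{Ra}, \cite[\S39]{GPR})} Over an algebraically closed field $\kappa$, a cubic Jordan algebra of dimension $27$ with nondegenerate trace form is either the split Albert algebra or a product $\kappa\times J'$. In the second case $J'$ is the Jordan algebra of a pointed quadratic form $q'$, and $N(a,x')=aq'(x')$.
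\item[(b)] {\rm(\cite[Theorem 17]{Pe}, \cite[\S2.1]{Al})} A cubic Jordan algebra over a ring, projective of rank $27$ and with simple geometric fibers, is fppf locally split. Its automorphism group is the stabilizer of $N$ and $1$, and is a smooth group scheme of type $F_4$.
\end{itemize}
\end{thm}

Now take $W=F$, with $F_0$-basis $1,u,u^2$, and put $J=J(W)$. Multiplication embeds $F$ in $\End(W)\subset J$. On $F$, the adjoint is $\ell^\#=N_{F/F_0}(\ell)/\ell$. Let $V=F^\perp$. The rule $\ell x=-\ell\times x$ makes $V$ an $F$-vector space of dimension $8$. Define $q$ and $\beta$ by $x^\#=(-q(x),\beta(x))\in F\oplus V$ for $x\in V$. Then $q$ is a nonsingular quadratic form over $F$, and
\begin{gather}
(\ell,x)^\#=(\ell^\#-q(x),\ \beta(x)-\ell x),\qquad T(x,x')=\Tr_{F/F_0}\bb x,x'\pp,\label{springer}\\
\beta(\ell x)=\ell^\#\beta(x),\qquad q(\beta(x))=q(x)^\#\label{twisted}
\end{gather}
for $\ell\in F$ and $x,x'\in V$. This is Springer's decomposition \cite[\S38]{KMRT}, and $(V,q,\beta)$ is the \emph{split twisted composition algebra}. The formulas hold in any characteristic: over a separable closure, $F$ becomes the diagonal of the algebra of hermitian octonion matrices, and they can be read off from \cite[\S3.1]{Al}.

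By \eqref{springer}, the group $G$ of $F$-linear automorphisms of $(V,q,\beta)$ is the stabilizer of $u$ in $\Aut(J)$. Over a separable closure it is the stabilizer of the three diagonal idempotents, which is ${\rm Spin}_8$ \cite[\S3]{Al}. The Galois group permutes its three $8$-dimensional representations as it permutes the embeddings of $F$. So $G$ is simply connected of type ${}^3D_4$ or ${}^6D_4$.

\begin{rk}\label{galois}
Assume that ${\rm char}(k)\ne2,3$ and that $F/F_0$ is Galois, with group $\{1,\rho,\theta\}$. The algebra $(V,*)$ of \cite{Z1}, with $\beta(x)=x*x$, is a twisted form of ours with quasi-split automorphism group. Its class in $H^1(F_0,G)$ therefore comes from the center of $G$. The center lies in an induced torus, so the class is trivial and the two algebras are isomorphic. We have
\[
\beta(ux,x')-\theta(u)\beta(x,x')=(\rho(u)-\theta(u))\,x*x',\qquad \ord(\rho(u)-\theta(u))=1.
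\]
Hence conditions (1)--(3) are equivalent here to $L_i=L_i^\vee$ and $L_i*L_j\subset L_{i+j}$.
\end{rk}

\section{Symplectic groups and triality}

We first describe some automorphisms of $J(W)$ over an arbitrary ring. A pair $(g,h)\in{\rm GL}_3\times{\rm GL}_3$ with $\det g=\det h$ acts by
\begin{equation}\label{gh}
(X,Y,Z)\mapsto(gXg^{-1},\ gYh^{-1},\ hZg^{-1}).
\end{equation}
We write ${\rm SL}_3$ for the subgroup $g=1$.

Next we use the classical Pfaffian form of the norm. To $x\in J(W)$ attach the vectors $p=(w_2,\xi_3)$ and $p'=(w_3,-\xi_2)$ in $W\oplus W^*$, and the alternating form
\[
\Omega\big((w,\xi),(w',\xi')\big)=\xi'(Xw)-\xi(Xw')+\det(w_1,w,w')+\det(\xi_1,\xi,\xi').
\]
The map $x\mapsto(\Omega,p,p')$ is a linear bijection onto the set of all such triples. It sends $1$ to $(\Omega_0,0,0)$, where $\Omega_0$ is the standard symplectic form. Normalize the Pfaffian by $\Pf(\Omega_0)=1$. Then $\Pf(\Omega)=\det X-\xi_1(Xw_1)$, and
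\[
N(x)=\Pf(\Omega)+\Omega(p,p').
\]
Hence ${\rm Sp}(\Omega_0)$ acts on $J(W)$ by automorphisms. For symmetric maps $\psi\colon W\to W^*$ and $\psi'\colon W^*\to W$, it contains
\[
\tau_+(\psi)\colon(w,\xi)\mapsto(w,\xi+\psi w),\qquad \tau_-(\psi')\colon(w,\xi)\mapsto(w+\psi'\xi,\xi).
\]
The element $\tau_+(\psi)$ changes only the coordinate $w_1$ of $(X,0,0)$. The new value is given by
\begin{equation}\label{shear}
\det(w_1,w,w')=(\psi w)(Xw')-(\psi w')(Xw),
\end{equation}
and it vanishes exactly when $\psi X=X^*\psi$. Dually, $\tau_-(\psi')$ changes only $\xi_1$.

\begin{lm}\label{regular}
Over any field, let $X\in\End(W)$ have a cyclic vector. Then the space ${\rm Lie}(\Aut J(W))\cdot(X,0,0)$ has dimension at least $24$.
\end{lm}

\begin{proof}
By \eqref{gh} it contains $[\End(W),X]$, which has dimension $6$. A map $\psi$ with $\psi X=X^*\psi$ is determined by its value on a cyclic vector. So the linear map $\psi\mapsto w_1$ in \eqref{shear} has a source of dimension $6$ and a kernel of dimension at most $3$, and it is surjective. The same holds for $\psi'\mapsto\xi_1$. Applying ${\rm SL}_3$, which fixes $(X,0,0)$, we obtain all $(0,Y,Z)$.
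\end{proof}

Return to $W=F$. Let $S\subset{\rm SL}_3\subset G$ be the diagonal torus, and let $\ep_i$ be its character on the coordinate $w_i$. Thus $\ep_1+\ep_2+\ep_3=0$. Define a symmetric $F$-linear isomorphism
\[
\phi\colon W\to W^*,\qquad \phi(w)(w')=\Tr_{F/F_0}(ww'/f'(u)).
\]
The nonzero weights of $S$ on $J$ are $\chi=\pm\ep_i$, and their weight spaces are lines $Fe_\chi\subset V$. We take $e_{\ep_i}$ to be the vector with $w_i=u$, and $e_{-\ep_i}$ the vector with $\xi_i=\phi(u)$, all other coordinates being zero.

The weights of $S$ on ${\rm Lie}(G)$ are those of $\bigwedge^2_FV$. They are $0$ with multiplicity $4$, the $\pm\ep_i$ with multiplicity $3$, and the $\ep_i-\ep_j$ with multiplicity $1$. So the centralizer of $S$ is a torus. Since a trialitarian group has split rank at most $2$, the torus $S$ is maximal split, and $G$ is quasi-split with relative root system $G_2$. The long root groups are those of ${\rm SL}_3$. By \eqref{shear} and a dimension count, the root group of $\ep_1$ consists of the elements $\tau_+(\phi\ell)$ with $\ell\in F$. That of $-\ep_1$ consists of the $\tau_-(\ell\phi^{-1})$.

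\section{Affine flag varieties for triality groups}

Fix $n\ge1$. For a flat $\cO_0$-algebra $A$, put
\[
B=A[s]/(s^{3n}-t),
\]
graded by $\ZZ/3n$ with $\deg s=1$. A subscript $B$ means $\otimes_{\cO_0}B$, so $s$ is invertible on $F_B$, $V_B$ and $J_B$. Set
\[
v=s^{-n}u\in F_B,\qquad C=B[v],\qquad \delta=s^{-2n}f'(u).
\]
The characteristic polynomial of $v$ is $s^{-3n}f(s^nX)$. Since $f$ is Eisenstein, it has coefficients in $B$ and is congruent to $X^3-(\text{unit})$ modulo $s$. Hence $C$ is free with basis $1,v,v^2$, the element $v$ is a unit, and
\[
C=\bigoplus_{i\bmod 3n}s^{-i}u^{\lceil i/n\rceil}(\cO_F\otimes A),\qquad \delta C=u^cC=s^{nc}C .
\]
The dual of $C$ for the trace form is $C^\vee=\delta^{-1}C$. Viewed as a lattice in $W_B$, it has dual $C^*=s^{2n}\phi(C)\subset W_B^*$.

\begin{defi}
An \emph{order} over $A$ is a graded, finitely generated projective $B$-submodule $\La\subset J_B$ with $\La[1/s]=J_B$, which is self-dual for $T$, contains $C$, and is stable under $\#$.
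\end{defi}

\begin{lm}\label{albert}
An order is a cubic norm structure over $B$, and is fppf locally isomorphic to the split Albert algebra.
\end{lm}

\begin{proof}
If $x$ belongs to a local basis of $\La$, then $x^{\#\#}=N(x)x$ shows that $N(x)$ is integral. By \eqref{id2}, $N$ is a cubic form on $\La$ with coefficients in $B$. The axioms hold because $B\subset B[1/s]$.

In $J$ we have $\det U_x=N(x)^{18}$. Indeed, $N$ is absolutely irreducible, both sides have the same zeros and the same degree, and they agree at $1$. This identity passes to $\La$ and to its geometric fibers. It fails in a product $\kappa\times J'$, where $x=(a,1)$ has $\det U_x=a^2$ and $N(x)=a$. Now apply Theorem \ref{known}.
\end{proof}

Let $\cA=X_*(S)\otimes\mathbb R$, with coordinates $y_i=\ep_i(y)$, and let $\cA_n$ be the set of points with coordinates in $\frac1n\ZZ$. For $y\in\cA_n$ put $m_i=ny_i$ and
\[
\La^y=\End_B(C)\oplus\bigoplus_{\chi}s^{-n\chi(y)}Ce_\chi .
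\]
Equivalently, $x\in\La^y$ means that $X\in\End_B(C)$, $w_i\in s^{n-m_i}C$ and $\xi_i\in s^{m_i-n}C^*$. This module is the image of $J(B^3)$ under \eqref{gh}, for $g={\rm diag}(1,s^{-n},s^{-2n})$ and $h={\rm diag}(s^{m_i-n})$. So it is an order. Under this identification $v$ becomes a companion matrix. Taking $A=\cO_0$, we define the \emph{standard chain}
\[
\LL^y_i=\{x\in V\mid s^{-i}x\in\La^y\}.
\]
Its component of weight $\chi\neq0$ is $u^{\lceil i/n-\chi(y)\rceil}\cO_Fe_\chi$. We write $\LL$ for $\LL^y_0$ when $y=0$.

In the next two statements, $A\supset\cO_0$ is a henselian discrete valuation ring with uniformizer $t$, and $K=A[1/t]$.

\begin{lm}\label{fixed}
An order $\La$ over $A$ which is the sum of its intersections with the weight spaces of $S$ equals $\La^y$ for a unique $y\in\cA_n$.
\end{lm}

\begin{proof}
The component of weight $\chi\ne0$ is a graded $C$-module, since $\ell x=-\ell\times x$. It corresponds to a chain of fractional ideals of period $n$, so it is $s^{-m_\chi}Ce_\chi$ for some integer $m_\chi$. Self-duality gives $m_{-\chi}=-m_\chi$. Integrality of $\det Y$ and of $\det Z$ gives $\sum_i m_{\ep_i}=0$. Thus $\La$ agrees with some $\La^y$ in all nonzero weights. The products of the components of weights $\ep_1$ and $-\ep_1$ span $\End_B(C)$. Hence $\La\supset\La^y$, and equality follows from self-duality.
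\end{proof}

\begin{prop}\label{stab}
The space $\cA$ is an apartment of the building of $G(K)$, with walls $y_i\in\ZZ$ and $y_i-y_j\in3\ZZ$. For $y\in\cA_n$, the stabilizer of $\La^y$ in $G(K)$ is the stabilizer $G(K)_y$ of $y$.
\end{prop}

\begin{proof}
We use the Bruhat--Tits theory of quasi-split groups \cite{BT}; see also \cite[\S\S1--3]{Ti}. Let $\cN$ be the normalizer of $S$ in $G(K)$. An element $g\in\cN$ with image $\sigma$ in the Weyl group satisfies $ge_\chi=\ell_\chi e_{\sigma\chi}$ for some scalars $\ell_\chi$. By Lemma \ref{fixed}, $g\La^y=\La^{gy}$, where
\[
(\sigma\chi)(gy)=\chi(y)-\ord\ell_\chi .
\]
This defines an affine action of $\cN$ on $\cA$. Its linear part is the Weyl group action, and the centralizer of $S$ acts by the usual translations. These properties characterize the apartment \cite[\S1.2]{Ti}.

Let $g\neq1$ lie in the root group $U_a(K)$. There is a unique element $r(g)\in\cN\cap U_{-a}gU_{-a}$. It acts as a reflection, and the fixed set of $g$ in $\cA$ is the half-plane bounded by its wall on which $a$ is large. We claim that $g$ preserves $\La^y$ exactly when it fixes $y$. After conjugation by $\cN$, we may assume that $a=\ep_1$ or $a=\ep_1-\ep_2$.

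Suppose that $g=\tau_+(\phi\ell)$. Then $r(g)=g'gg'$ with $g'=\tau_-(-\ell^{-1}\phi^{-1})$. Put
\[
P=s^{n-m_2}C\oplus s^{m_3-n}C^*,\qquad P'=s^{m_2-m_3}P .
\]
The order $\La^y$ consists of the triples $(\Omega,p,p')$ with $p\in P$, $p'\in P'$ and $\Omega(P,P')\subset B$. So a symplectic transformation preserves $\La^y$ if and only if it preserves $P$. As $C^*=s^{2n}\phi(C)$, this happens for $g$ exactly when $y_1+\ord\ell\ge0$, and for $g'$ exactly when $y_1+\ord\ell\le0$. In particular $r(g)$ fixes every point of $\cA_n$ on the line $y_1+\ord\ell=0$. This line is therefore its wall, and the claim follows in this case.

For $a=\ep_1-\ep_2$, the element $g$ is an elementary matrix acting by $w_1\mapsto w_1+bw_2$, with $b\in K$. The same argument applies, with the inequality $y_1-y_2+\ord b\ge0$. This proves the claim and determines the walls.

The group $G(K)_y$ is generated by the stabilizers of $y$ in $\cN$ and in the root groups, so it preserves $\La^y$. Conversely, $G(K)=G(K)_y\,\cN\,G(K)_y$, and an element of $\cN$ preserving $\La^y$ fixes $y$.
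\end{proof}

It follows that $\Delta$ is a closed alcove. Since $G$ is simply connected, $\cN$ acts through the affine Weyl group, and $\Delta$ is a strict fundamental domain for $G(K)$ on the building.

Now let $A$ be any flat $\cO_0$-algebra, and let $\La$ be an order over $A$. For an $A$-algebra $A'$, let $\cI^y(\La)(A')$ be the set of graded isomorphisms $\La^y\otimes_AA'\to\La\otimes_AA'$ of cubic norm structures over $B\otimes_AA'$ which send $v$ to $v$. If $A'$ is flat over $\cO_0$, then
\begin{equation}\label{points}
\cI^y(\La)(A')=\{g\in G(A'[1/t])\mid g(\La^y\otimes A')=\La\otimes A'\}.
\end{equation}

\begin{prop}\label{smooth}
The functor $\cI^y(\La)$ is a smooth affine $A$-scheme, possibly with empty fibers. For $A=\cO_0$, we have $\cI^y(\La^y)=\sG_y$.
\end{prop}

\begin{proof}
First ignore the grading. By Lemma \ref{albert} and Theorem \ref{known}(b), $\Isom(\La^y,\La)$ is smooth and affine over $B$. Let $\mathcal X$ be the closed subscheme of the vector bundle $\La$ on which $T(x)$, $T(x^\#)$ and $N(x)$ take the same values as at $v$. Consider
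\[
\pi\colon\Isom(\La^y,\La)\to\mathcal X,\qquad g\mapsto g(v).
\]
At a geometric point $x=g(v)$, the elements $1,x,x^\#$ are linearly independent, because $v\in\La^y$ is a companion matrix. The differentials of the three equations are the pairings with $1$, $T(x)1-x$ and $x^\#$. So $\mathcal X$ is smooth over $B$ at $x$, of relative dimension $24$. By Lemma \ref{regular}, $d\pi$ is surjective. Hence $\pi$ is smooth, and so is its fiber $I$ over the section $v\in\mathcal X(B)$.

The Weil restriction ${\rm Res}_{B/A}I$ is smooth and affine. Since $v$ is homogeneous, the gradings define an action of $\mu_{3n}$ on it by conjugation, with fixed locus $\cI^y(\La)$. The fixed locus of a diagonalizable group on a smooth affine scheme is smooth, in any characteristic \cite[Proposition A.8.10]{CGP}. This proves the first assertion.

The group scheme $\cI^y(\La^y)$ is smooth and affine, with generic fiber $G$. By \eqref{points} and Proposition \ref{stab}, its points over the strict henselization of $\cO_0$ form the stabilizer of $y$. As $G$ is simply connected, these properties characterize $\sG_y$ \cite[II, \S\S1.7, 4.6]{BT}.
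\end{proof}

We can now state the main theorem in full. Consider the flag
\[
\Pi_1=Fe_{-\ep_3}\ \subset\ \Pi=Fe_{-\ep_3}\oplus Fe_{\ep_2}.
\]
Let $\kappa$ be an algebraically closed field over $k$, and let $L_\bullet$ be a chain in $V_\kappa$. There are unique integers $m_2,m_3$ such that, for all $i$, the module $L_i\cap\Pi_1$ is generated by $u^{\lceil(i+m_3)/n\rceil}e_{-\ep_3}$, and the image of $L_i\cap\Pi$ in $\Pi/\Pi_1$ by $u^{\lceil(i-m_2)/n\rceil}e_{\ep_2}$. Put
\[
y(L_\bullet)=\tfrac1n(-m_2-m_3,\ m_2,\ m_3)\in\cA_n .
\]

\begin{thm}\label{precise}
The maps $g\mapsto g\LL^y_\bullet$ induce an $LG$-equivariant isomorphism
\[
\coprod_{y\in\Delta_n}LG/L^+\sG_y\ \simeq\ \sF_n .
\]
A geometric point $L_\bullet$ lies in the summand indexed by the unique point of $\Delta$ in the affine Weyl group orbit of $y(L_\bullet)$.
\end{thm}

\section{Proof of the main theorem}

The proof has two parts:
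\begin{itemize}
\item[(i)] A chain in $\sF_n(R)$ generates an order, from which it can be recovered. The standard chain lies in $\sF_n(k)$ and generates $\La^y$.
\item[(ii)] \'Etale locally on $\Spec R$, every order over $A_R$ has the form $g\La^y$ with $g\in LG$ and $y\in\Delta_n$.
\end{itemize}

We begin by translating the conditions on a chain. Take $A=A_R$, and attach to a chain $L_\bullet$ the graded $C$-module
\[
M=\bigoplus_{i\bmod 3n}s^{-i}L_i\subset V_B .
\]
The quotient $M/sM$ is obtained from $\bigoplus_{0\le i<n}L_i/L_{i+1}$ by the base change $R\to C/sC$, so it is projective. Also, $M$ is finitely presented and $s$-torsion free, and $M[1/s]=V_B$. By the local criterion for flatness, $M$ is projective over $C$. Its dual is
\[
M^\vee=\{x\mid T(x,M)\subset B\}=\{x\mid\bb x,M\pp\subset C^\vee\}=\bigoplus_{i\bmod 3n}s^{-i}L_i^\vee .
\]
Conditions (1) and (3) are equivalent to
\begin{equation}\label{cond}
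M\subset M^\vee,\qquad q(M)\subset C^\vee,\qquad\beta(M)\subset M^\vee .
\end{equation}
Condition (2) says that $L_0^\vee/L_0$ is invertible over $\cO_R/u^c$ and that $M^\vee/M=C\otimes_{\cO_R}(L_0^\vee/L_0)$. In particular it implies that $M^\vee/M$ is invertible over $C/\delta C$.

For $a\in C$ put $\bar a=\Tr(a)-a$. This $B$-linear map has determinant $2$ and preserves $\delta C=s^{nc}C$.

\begin{lm}\label{cubic}
There is $D\in\delta C^\times$ such that $\delta^\#=-\delta D$ and $\bar a^2\equiv4a^\#\pmod{D}$ for all $a\in C$. The congruence also holds in polynomial rings over $C$.
\end{lm}

\begin{proof}
Let $v,v',v''$ be the conjugates of $v$, and put $D=(v'-v'')^2=\bar v^2-4v^\#$. Since $\delta=(v-v')(v-v'')$, we get $\delta^\#=-\delta D$. For $a=b_0+b_1v+b_2v^2$ we have
\[
\bar a^2-4a^\#=D(b_1+b_2\bar v)^2 .
\]
Finally, $D/\delta=-f'(u)^\#/f'(u)^2$ lies in $\cO_F^\times$.
\end{proof}

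\begin{prop}\label{glue}
Let $L_\bullet\in\sF_n(R)$. The $B$-module $\La$ generated by $C$, by $M$, and by the $x^\#$ with $x\in M$ is an order, and $\La\cap V_B=M$.
\end{prop}

\begin{proof}
The module $\La$ is graded and finitely generated. We show that it is self-dual and stable under $\#$, and that projection to $F_B$ gives an exact sequence
\[
0\to M\to\La\to C^\vee\to0 .
\]
The sequence then implies that $\La$ is projective. All these assertions can be checked after localizing at a prime of $B$.

If $\delta$ is a unit, then $M=M^\vee$ and $\La=C\oplus M$, and they follow from \eqref{springer}. Otherwise $c>0$ and $s$ lies in the maximal ideal. The residue characteristic is then $3$, so $2$ is invertible and $C$ is local.

Put $h=\delta q$. This is a $C$-valued quadratic form on $M$, and $M^\vee$ is the dual of $M$ for its bilinear form. Since $M^\vee/M$ is cyclic, this bilinear form has rank at least $7$ over the residue field of $C$. So there are orthogonal vectors $b,b'\in M$ with $h(b),h(b')\in C^\times$.

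\smallskip
\emph{Step 1. There is a generator $\mu$ of $M^\vee/M$ such that}
\begin{equation}\label{key}
\beta(x)\equiv\overline{h(x)}\,\mu\pmod M\qquad(x\in M).
\end{equation}
Start with any $\mu\in M^\vee$ generating the quotient, and put $\eta=\delta h(\mu)$. This lies in $C$ because $\delta\mu\in M$. Write $\beta(x)\equiv\gamma(x)\mu$, where $\gamma\colon M\to C/\delta C$ is quadratic over $B$. Then $\delta h(\beta(x))\equiv\eta\gamma(x)^2$ modulo $\delta$. On the other hand, \eqref{twisted} and Lemma \ref{cubic} give
\[
\delta h(\beta(x))=\delta^2h(x)^\#/\delta^\#=-(\delta/D)\,h(x)^\# .
\]
Therefore
\begin{equation}\label{square}
\eta\,\gamma(x)^2\equiv-\frac{\delta}{4D}\,\overline{h(x)}^{\,2}\pmod\delta .
\end{equation}
This computation applies to the generic element $x$ of the free $B$-module $M$. So \eqref{square} is an identity in a polynomial ring over $C/\delta C$.

By Lemma \ref{cubic}, $\overline{h(b)}$ is a unit. Evaluating \eqref{square} at $b$ shows that $\eta$ and $\gamma(b)$ are units. Rescale $\mu$ so that $\gamma(b)=\overline{h(b)}$. Then $\eta\equiv-\delta/4D$, and \eqref{square} becomes
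\[
(\gamma-\bar h)(\gamma+\bar h)=0 .
\]
The second factor takes a unit value at $b$. Its coefficients generate the unit ideal, so it is not a zero divisor. Hence $\gamma=\bar h$, which is \eqref{key}.

\smallskip
\emph{Step 2. The structure of $\La$.} Consider the $B$-module
\[
\La'=\{(-\ell,x)\in C^\vee\oplus M^\vee\mid x\equiv\overline{\delta\ell}\,\mu\pmod M\}.
\]
It is an extension of $C^\vee$ by $M$. It contains $C$, because the bar map preserves $\delta C$. By \eqref{key} it contains $x^\#$ for every $x\in M$. So $\La\subset\La'$. The submodules
\[
E=b\times Cb,\qquad E'=b'\times Cb'
\]
of $\La$ both project onto $C^\vee$. Hence
\[
\La=\La'=M+E=M+E'.
\]
Since the bar map is bijective, $\La$ also projects onto $M^\vee$.

\smallskip
\emph{Step 3. Self-duality.} Apply \eqref{id3} with $x_1,x_2\in Cb$ and $x_3,x_4\in Cb'$. The right side lies in $M$, by \eqref{cond}. The four mixed products $x_1\times x_3$, $x_2\times x_4$, $x_1\times x_4$ and $x_2\times x_3$ lie in $\La$. They have zero component in $F_B$, since $\bb b,b'\pp=0$, so they lie in $M$. We conclude that
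\begin{equation}\label{EE}
E\times E'\subset M+M\times M\subset\La .
\end{equation}
We have $T(\La)=\Tr(C^\vee)\subset B$, so \eqref{id1} and \eqref{EE} give $T(E,E')\subset B$. Clearly $T(M,\La)\subset B$. Thus $\La$ is contained in its dual $\La^\vee$.

Conversely, $\La^\vee\subset C^\vee\oplus M^\vee$, because $C\oplus M\subset\La$. Modulo $\La$, any element of $\La^\vee$ can therefore be moved into $V_B$. It then pairs integrally with $M^\vee$, the projection of $\La$, and so it lies in $M$. Hence $\La^\vee=\La$.

\smallskip
\emph{Step 4. Stability under $\#$.} By Step 2 and \eqref{EE},
\[
\La\times\La\subset\La+M\times\La .
\]
Also $T(M,M\times\La)=T(M\times M,\La)\subset B$. Together these give
\[
T(M\times\La,\La)=T(M,\La\times\La)\subset B .
\]
By self-duality $M\times\La\subset\La$, and then $\La\times\La\subset\La$. This suffices, since $x^\#=\frac12x\times x$.
\end{proof}

The construction $L_\bullet\mapsto\La$ is injective and $LG$-equivariant. It commutes with base change, since the comparison map is a surjection between projective modules of the same rank. The next lemma completes part (i).

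\begin{lm}\label{standard}
For $y\in\cA_n$, the chain $\LL^y_\bullet$ lies in $\sF_n(k)$, and the order it generates is $\La^y$.
\end{lm}

\begin{proof}
Put $M=\La^y\cap V_B$. It is a graded $C$-module, and $v$ is a unit, so $\LL^y_\bullet$ is a chain of period $n$. Both $C$ and $M=C^\perp$ are direct summands of the self-dual $B$-module $\La^y$. Hence the projections of $\La^y$ to $F_B$ and $V_B$ are $C^\vee$ and $M^\vee$. As $M^\#\subset\La^y$, we obtain \eqref{cond}. We also obtain graded $B$-linear isomorphisms
\[
C^\vee/C\simeq\La^y/(C\oplus M)\simeq M^\vee/M .
\]
If $c=0$, these modules vanish and (2) holds.

Suppose that $c>0$, so that $2$ is invertible. For $a\in C$ and $(\ell,x)\in\La^y$ we have $-a\times(\ell,x)=(-a\times\ell,\ ax)$, and
\[
-a\times\ell=(\Tr(a)-2a)\ell+\Tr(\ell)a-\Tr(a)\Tr(\ell)+\Tr(a\ell).
\]
The last three terms lie in $C$. So the action of $a$ on $M^\vee/M$ corresponds to multiplication by $\Tr(a)-2a$ on $C^\vee/C$. The map $a\mapsto\Tr(a)-2a$ has determinant $4$. It is therefore a $B$-linear automorphism of $C$, and it preserves $s^{nc}C$. It follows that $M^\vee/M$ is free of rank one over $C/u^cC$, on the element of degree $0$ corresponding to $u^{-c}$. This gives (2).

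The order generated by $M$ is contained in $\La^y$. Both are self-dual, so they are equal.
\end{proof}

We turn to part (ii), starting with geometric points.

\begin{prop}\label{field}
Let $\kappa$ be an algebraically closed field over $k$, and let $\La$ be an order over $A=A_\kappa$. Then $\La\in LG(\kappa)\La^y$ for exactly one $y\in\Delta_n$. If $\La$ is generated by a chain $L_\bullet$, then $y$ is conjugate to $y(L_\bullet)$ under the affine Weyl group.
\end{prop}

\begin{proof}
Let $\lambda$ be the cocharacter of $S$ with coordinates $(1,2,-3)$. It separates the seven weights of $J$. Let $J^{\ge j}$ be the sum of its weight spaces of weight at least $j$. Thus $J^{\ge3}=\Pi_1$ and $J^{\ge2}=\Pi$.

Since $B$ is a discrete valuation ring, $\La$ has a homogeneous basis $(b_r)$ adapted to the filtration $\La\cap J_B^{\ge j}$. Let $j_r$ be the filtration degree of $b_r$, and put
\[
b_r(z)=z^{-j_r}\lambda(z)b_r\in J_B[z],\qquad \La_z=\bigoplus_rB[z]\,b_r(z).
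\]
The $b_r(z)$ form a basis of $J_B[z]$ over $B[1/s][z]$, and $\La_z[1/z]=\lambda(z)\La[z^{\pm1}]$. In this basis, consider the Gram matrix of $T$ and its inverse, the structure constants of $\#$, and the coordinates of the elements of $C$. All of them lie in
\[
B[1/s][z]\cap B[z^{\pm1}]=B[z].
\]
So $\La_z$ is an order over $A[z]$.

Its specialization at $z=0$ is the associated graded of $\La$. By Lemma \ref{fixed} this is $\La^{y'}$ for some $y'\in\cA_n$. If $\La$ is generated by $L_\bullet$, comparison in weights $3$ and $2$ gives $y'=y(L_\bullet)$.

By Proposition \ref{smooth}, $\cI^{y'}(\La_z)$ is smooth over $A[z]$. The image of its reduction modulo $t$ is thus an open subset of $\mathbb A^1_\kappa$, and it contains $0$. So it contains the reduction of some $z_0\in A^\times$. By Hensel's lemma, $\cI^{y'}(\lambda(z_0)\La)$ has an $A$-point. Hence $\La\in LG(\kappa)\La^{y'}$. Acting by $\cN$, we move $y'$ into $\Delta_n$.

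For uniqueness, suppose that $g\La^y=\La^{y'}$ with $y,y'\in\Delta_n$. By Proposition \ref{stab}, the points $gy$ and $y'$ have the same stabilizer, so they lie in the same facet. Then $gy\in\Delta$, which forces $gy=y$. Therefore $g$ preserves $\La^y$, and $y=y'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{precise}]
Lattices form an \'etale sheaf, and conditions (1)--(3) are \'etale local. So $\sF_n$ is a sheaf with an action of $LG$. By part (i), \eqref{points} and Proposition \ref{smooth}, the stabilizer of $\LL^y_\bullet$ is $L^+\sG_y$. We obtain monomorphisms $LG/L^+\sG_y\to\sF_n$. For $y\in\Delta_n$ their images are disjoint, by Proposition \ref{field}.

Let $L_\bullet\in\sF_n(R)$, with order $\La$. For $y\in\Delta_n$, let $U_y\subset\Spec R$ be the image of the smooth $R$-scheme $\cI^y(\La)\otimes_{A_R}R$. These sets are open. By Proposition \ref{field} and Hensel's lemma, they form a partition of $\Spec R$. So we may assume that $\Spec R=U_y$.

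There is then an \'etale cover $R\to R'$ such that $\cI^y(\La)(R')\ne\emptyset$. Since $A_{R'}$ is $t$-adically complete, smoothness lifts such a point to $A_{R'}$. By \eqref{points}, we get $g\in LG(R')$ with $\La=g\La^y$ over $R'$. Intersecting with $V_B$ gives $L_\bullet=g\LL^y_\bullet$. This proves the isomorphism. The description of the summands is contained in Proposition \ref{field}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\Delta_1$ consists of $(0,0,0)$ and $(0,1,-1)$. Write $y(L_\bullet)=(m_1,m_2,m_3)$. The relative index of $L\cap\Pi$ and $\LL\cap\Pi$ is $\pm(m_2-m_3)$. Since $m_1+m_2+m_3=0$, it is divisible by $3$ if and only if $m_1\equiv m_2\equiv m_3\pmod3$. This means that $y(L_\bullet)$ lies on a wall for every long root, a property which is invariant under the affine Weyl group. It holds at $(0,0,0)$ and fails at $(0,1,-1)$.
\end{proof}

\begin{rk}
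Self-dual lattices do not suffice in the wild case. Condition (2), applied to $\LL$, shows that the discriminant of $q$ has valuation congruent to $c$ modulo $2$. So if $c$ is odd, $V$ contains no lattice that is self-dual for $\bb\ ,\ \pp$. This happens, for example, when ${\rm char}(k)=3$ and $f=X^3+tX+t$, where $c=1$.
\end{rk}

\end{document}
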